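\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\ind{\mathbf 1}
\renewcommand\P{\mathbb P}
\renewcommand\hat\widehat
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Finitely dependent coloring by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a closed formula that assigns to every graph of maximum degree $\Delta$ an automorphism-invariant, $2$-dependent \emph{signed} law on proper $(\Delta+1)$-colorings. On a regular graph, each color class is distributed as the set of local maxima of i.i.d.\ labels. For $\Delta=2$ the law is nonnegative: it is the $3$-coloring of Holroyd and Liggett on the integers, and that of Holroyd, Hutchcroft and Levy on the cycles. The finite dependence of these processes is thus a consequence of Lagrange interpolation, by an argument valid on all graphs. For larger $\Delta$ the formula can take negative values, and we do not obtain a probability measure.
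\end{abstract}

\maketitle

\section{Introduction}
  Random variables attached to the vertices of a graph form a $k$\textbf{-dependent} process if the variables on $A$ are independent of those on $B$ whenever the distance between $A$ and $B$ exceeds $k$. The process is \textbf{finitely dependent} if this holds for some $k$. The usual examples are block factors, which apply a rule of bounded range to i.i.d.\ variables. No block factor properly colors $\Z$ (see \cite{HSW}). Nevertheless, Holroyd and Liggett \cite{HL} found a stationary $1$-dependent $4$-coloring and a stationary $2$-dependent $3$-coloring of $\Z$, and Holroyd, Hutchcroft and Levy \cite{HHL} found their counterparts on cycles. In the $3$-coloring, the sites of any one color are distributed as the local maxima of an i.i.d.\ sequence \cite{HL,HHL}.

  These constructions, and the later ones in \cite{Mallows}, insert letters into a word. Finite dependence comes out of a cancellation in a recurrence, which seems to be tied to one dimension. Other graphs have been treated by decomposing them into paths and cycles, at a large cost in colors. For maximum degree $\Delta$, Tim\'ar \cite{Timar} obtained in this way an invariant $4$-dependent coloring with $4^{\Delta(\Delta+1)/2}$ colors, and on unimodular graphs a $2$-dependent one with $3^{\Delta(\Delta+1)/2}$ colors. Local recoloring reduces the number of colors to $\Delta+1$, but the range then grows with $\Delta$. The same difficulty appears in distributed computing. Flin, Li and Suomela \cite{FLS} recently colored cycles in a constant number of quantum rounds, and they single out the dependence on $\Delta$ for $(\Delta+1)$-coloring as an open problem.

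  The natural generalization of the $3$-coloring would be a $2$-dependent $(\Delta+1)$-coloring of every graph of maximum degree $\Delta$. Neither number could be lowered. The complete graph needs $\Delta+1$ colors, and an invariant $1$-dependent coloring of the $\Delta$-regular tree needs at least $\Delta^\Delta/(\Delta-1)^{\Delta-1}$ colors \cite{HL}. We construct an object that has all the properties of this generalization except nonnegativity, and that is the known $3$-coloring when $\Delta=2$.

  Let $G=(V,E)$ be a locally finite simple graph, and give each vertex $v$ a finite list $L_v\subset\R$ of colors. For finite $A\subseteq V$ put $L_A=\prod_{v\in A}L_v$. A \textbf{signed process} is a family of functions $\mu_A\colon L_A\to\R$, indexed by the finite sets $A$, such that $\mu_\emptyset=1$ and
  \begin{equation}\label{eq:consistent}
    \sum_{c\in L_v}\mu_{A\cup\{v\}}(x,c)=\mu_A(x),\qquad v\notin A,\ x\in L_A.
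  \end{equation}
  It is a \textbf{signed coloring} if $\mu_A(x)=0$ whenever $x$ gives the same color to two adjacent vertices. It is $k$\textbf{-dependent} if $\mu_{A\cup B}(x,x')=\mu_A(x)\mu_B(x')$ whenever $A$ and $B$ are at distance greater than $k$. When every $\mu_A$ is nonnegative, these are the usual notions.

  Here is the construction. Suppose that $|L_v|=\deg(v)+1$ for all $v$, and let
  $$
    \ell_{v,c}(t)=\prod_{b\in L_v\setminus\{c\}}\frac{t-b}{c-b},\qquad c\in L_v,
  $$
  be the Lagrange polynomials of the list $L_v$. Write $E(A)$ for the set of edges with at least one endpoint in $A$, and $N[A]$ for the set of vertices at distance at most $1$ from $A$. Attach an indeterminate $t_v$ to each vertex. For $x\in L_A$ define
  \begin{equation}\label{eq:W}
    W_A(x;t)=\prod_{v\in A}\ell_{v,x_v}(t_v)\prod_{uv\in E(A)}\frac{y_u-y_v}{t_u-t_v},
    \qquad\text{where }\
    y_v=\begin{cases}x_v,&v\in A,\\ t_v,&v\notin A.\end{cases}
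  \end{equation}
  Each ratio is independent of the orientation of its edge. Now average over all permutations $\pi$ of $N[A]$:
  \begin{equation}\label{eq:mu}
    \mu_A(x)=\frac1{|N[A]|!}\sum_{\pi}W_A\bigl(x;(t_{\pi(v)})_{v\in N[A]}\bigr).
  \end{equation}

  \begin{thm}\label{thm:main}
    Let $G$ be any locally finite simple graph, with any lists of sizes $|L_v|=\deg(v)+1$.
    \begin{enumerate}
      \item The right side of \eqref{eq:mu} does not depend on $t$.
      \item The family $(\mu_A)$ is a $2$-dependent signed coloring of $G$.
      \item The function $\mu_A$ depends only on the lists on $A$ and on the graph $(N[A],E(A))$, and it is preserved by isomorphisms of these data.
    \end{enumerate}
    In particular, every graph of maximum degree at most $\Delta$ has an automorphism-invariant $2$-dependent signed coloring with colors $1,\ldots,\Delta+1$.
  \end{thm}

  In degree two there are no negative values, and we recover the known processes.

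  \begin{thm}\label{thm:cycle}
    Let every list be $\{1,2,3\}$. On the $n$-cycle, $n\geq3$, the family $(\mu_A)$ is the law of the $2$-dependent $3$-coloring of \cite{HHL}. On $\Z$ it is the law of the $2$-dependent $3$-coloring of \cite{HL}.
  \end{thm}

  Thus the Holroyd--Liggett probability of a word $x_1\cdots x_n$ is the average of
  $$
    \frac{(t_0-x_1)(x_1-x_2)\cdots(x_{n-1}-x_n)(x_n-t_{n+1})}{(t_0-t_1)(t_1-t_2)\cdots(t_{n-1}-t_n)(t_n-t_{n+1})}\ \prod_{i=1}^n\ \prod_{b\in\{1,2,3\}\setminus\{x_i\}}\frac{t_i-b}{x_i-b}
  $$
  over all orderings $(t_0,\ldots,t_{n+1})$ of any $n+2$ distinct numbers. The formula accounts for both parameters. There are three colors because three values determine a quadratic polynomial. The range is two because sets at distance greater than two involve disjoint sets of indeterminates.

  Next we describe a single color class. Its law is a true probability measure on every graph.

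  \begin{thm}\label{thm:peaks}
    In the setting of Theorem~\ref{thm:main}, fix a color $c$. The image of $(\mu_A)$ under the map $x\mapsto(\ind[x_v=c])_v$ is the law of
    $$
      \Bigl(\ind\bigl[c\in L_v,\text{ and }U_v>U_u\text{ for every neighbor }u\text{ of }v\bigr]\Bigr)_{v\in V},
    $$
    where the $U_v$ are i.i.d.\ uniform on $[0,1]$.
  \end{thm}

  For $\Z$ and for cycles, this is the description by local maxima in \cite[Theorem~4]{HL} and \cite[Theorem~2(ii)]{HHL}. Here it follows from one substitution in \eqref{eq:mu}.

  Our results fall short of producing a random coloring when $\Delta\geq3$. We do not know whether there are invariant random $(\Delta+1)$-colorings whose range is bounded independently of $\Delta$. What Theorem~\ref{thm:main} shows is that all the \emph{equations} in this problem can be solved at range two. Part (iii) does the same for the equations of the non-signaling model of distributed computing (see \cite{Akbari}), with one round of communication. Any proof that the range must grow with $\Delta$ therefore has to use nonnegativity. The next result shows that negative values do occur, and that for general lists no construction satisfying Theorem~\ref{thm:peaks} could avoid them.

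  \begin{prop}\label{prop:signs}
    \leavevmode
    \begin{enumerate}
      \item On the $3$-regular tree there is a choice of four colors, common to all vertices, for which \eqref{eq:mu} takes a negative value.
      \item On the star with nine leaves there are lists of sizes $\deg(v)+1$ for which no probability measure has the one-color marginals of Theorem~\ref{thm:peaks}.
    \end{enumerate}
  \end{prop}

  The two ingredients of \eqref{eq:mu} are known from other settings. The graph polynomial $\prod_{uv}(y_u-y_v)$ is the basis of the Alon--Tarsi method for list coloring \cite{AT}. Interpolation on a product of lists is how Laso\'n \cite{Lason} and Karasev and Petrov \cite{KP} prove the Combinatorial Nullstellensatz. The operation of dividing by a product of differences and then symmetrizing is Postnikov's divided symmetrization \cite{Postnikov}, which Petrov \cite{Petrov} studied along general graphs. To our knowledge, the connection with finite dependence is new.

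  Section~\ref{sec:interp} treats the weights $W_A$ for fixed $t$. Section~\ref{sec:sym} removes $t$ and completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:cycle} and~\ref{thm:peaks} and Proposition~\ref{prop:signs} are proved in Sections~\ref{sec:cycle}, \ref{sec:peaks} and~\ref{sec:signs} respectively.

\section{Interpolation}\label{sec:interp}
  One may think of $t_v$ as a private color that $v$ holds while it is unobserved. The first part of the next lemma says that summing over the real colors of $v$ gives it back its private color.

  \begin{lemma}\label{lem:W}
    The following identities hold between rational functions of $t$.
    \begin{enumerate}
      \item If $v\notin A$, then $\sum_{c\in L_v}W_{A\cup\{v\}}(x,c;t)=W_A(x;t)$.
      \item If $x_u=x_v$ for some adjacent $u,v\in A$, then $W_A(x;t)=0$.
      \item If $A$ and $B$ are at distance greater than $1$, then
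      $$W_{A\cup B}(x,x';t)=W_A(x;t)\,W_B(x';t).$$
    \end{enumerate}
  \end{lemma}
  \begin{proof}
    For (i), put $y_u=x_u$ for $u\in A$, put $y_u=t_u$ for $u\notin A\cup\{v\}$, and let $y_v=s$ be a new variable. The expression
    $$
      p(s)=\prod_{u\in A}\ell_{u,x_u}(t_u)\prod_{uw\in E(A\cup\{v\})}\frac{y_u-y_w}{t_u-t_w}
    $$
    is a polynomial in $s$ of degree at most $\deg(v)=|L_v|-1$. Its coefficients are rational functions of $t$. By Lagrange interpolation,
    $$
      \sum_{c\in L_v}W_{A\cup\{v\}}(x,c;t)=\sum_{c\in L_v}\ell_{v,c}(t_v)\,p(c)=p(t_v).
    $$
    When $s=t_v$, each edge of $E(A\cup\{v\})\setminus E(A)$ contributes the factor $1$. Hence $p(t_v)=W_A(x;t)$.

    In (ii), the factor of the edge $uv$ in \eqref{eq:W} is zero. In (iii), the set $E(A\cup B)$ is the disjoint union of $E(A)$ and $E(B)$. No edge of $E(A)$ meets $B$ and no edge of $E(B)$ meets $A$, so the product \eqref{eq:W} splits.
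  \end{proof}

\section{Symmetrization}\label{sec:sym}
  For a finite set $S$ of vertices, let $P_S=\prod_{u<v}(t_u-t_v)$ be the Vandermonde product over pairs in $S$, for an arbitrary ordering of $S$. It has degree $|S|-1$ in each of its variables. Call a rational function $f$ of $(t_v)_{v\in S}$ \textbf{tame on} $S$ if $fP_S$ is a polynomial of degree at most $|S|-1$ in each variable. Write $\langle f\rangle_S$ for the average of $f$ over all permutations of these variables. The next lemma is a variant of two standard facts about divided symmetrization; compare \cite[Section~1]{Petrov}.

  \begin{lemma}\label{lem:tame}
    If $f$ is tame on $S$, then $\langle f\rangle_S$ is a constant. If moreover $g$ is tame on a set $T$ disjoint from $S$, then
    $$\langle fg\rangle_{S\cup T}=\langle f\rangle_S\,\langle g\rangle_T.$$
  \end{lemma}
  \begin{proof}
    Permuting the variables changes $P_S$ only by a sign. So $\langle f\rangle_SP_S$ is a polynomial of degree at most $|S|-1$ in each variable. It is antisymmetric, and is therefore divisible by $P_S$. The quotient has degree at most zero in each variable, so it is a constant.

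    For the second claim, first average $fg$ over the permutations that preserve both $S$ and $T$. This gives the constant $\langle f\rangle_S\langle g\rangle_T$. Averaging further over all permutations of $S\cup T$ leaves that constant unchanged.
  \end{proof}

  \begin{lemma}\label{lem:Wtame}
    For every finite $A$ and every $x\in L_A$, the function $W_A(x;\cdot)$ is tame on $N[A]$.
  \end{lemma}
  \begin{proof}
    Since $G$ is simple, the denominator $\prod_{uv\in E(A)}(t_u-t_v)$ divides $P_{N[A]}$. It remains to check that in each variable the degree of the numerator is at most that of the denominator. If $v\in A$, then $t_v$ enters the numerator only through $\ell_{v,x_v}(t_v)$. This has degree $\deg(v)$, which is also the degree of the denominator in $t_v$. If $v\in N[A]\setminus A$, then both numerator and denominator have one linear factor in $t_v$ for each neighbor of $v$ in $A$, and no other factor involving $t_v$.
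  \end{proof}

  \begin{proof}[Proof of Theorem~\ref{thm:main}]
    By definition, $\mu_A(x)=\langle W_A(x;\cdot)\rangle_{N[A]}$. So (i) follows from Lemmas~\ref{lem:tame} and~\ref{lem:Wtame}. Taking $g=1$ in Lemma~\ref{lem:tame} shows that $N[A]$ may be replaced here by any larger finite set.

    Clearly $\mu_\emptyset=1$. Averaging Lemma~\ref{lem:W}(i) over the permutations of $N[A\cup\{v\}]$ gives \eqref{eq:consistent}. By Lemma~\ref{lem:W}(ii), the process is a signed coloring. If $A$ and $B$ are at distance greater than $2$, then $N[A]$ and $N[B]$ are disjoint. Lemmas~\ref{lem:W}(iii) and~\ref{lem:tame} then give $\mu_{A\cup B}(x,x')=\mu_A(x)\mu_B(x')$. This proves (ii). Formula \eqref{eq:mu} involves only the data named in (iii), and by (i) the naming of the indeterminates is immaterial. This proves (iii).

    Finally, let $G$ have maximum degree at most $\Delta$. Attach $\Delta-\deg(v)$ new leaves to each vertex $v$. Give the old vertices the list $\{1,\ldots,\Delta+1\}$ and the new ones the list $\{1,2\}$. Apply (ii) to the enlarged graph, and keep only the functions $\mu_A$ with $A\subseteq V$. Distances within $V$ are unchanged. Every automorphism of $G$ extends to a list-preserving automorphism of the enlarged graph, so (iii) gives invariance.
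  \end{proof}

\section{Cycles}\label{sec:cycle}
  For a word $x=x_1\cdots x_n$ we read indices modulo $n$, and write $\hat x_i$ for the word with its $i$th letter deleted. The word is \textbf{cyclically proper} if $x_i\neq x_{i+1}$ for all $i$. The law $p_n$ of the $3$-coloring of the $n$-cycle in \cite[Section~2]{HHL} is determined as follows. The law $p_3$ is uniform on the six proper colorings of the triangle, and
  \begin{equation}\label{eq:rec}
    p_n(x)=\frac{\ind[x\text{ is cyclically proper}]}{n}\sum_{i=1}^np_{n-1}(\hat x_i),\qquad n\geq4.
  \end{equation}
  We shall obtain this recurrence from \eqref{eq:mu} by sending one indeterminate to infinity.

  Let $Q(t)=(t-1)(t-2)(t-3)$, and for $c\in\{1,2,3\}$ let $R_c(t)=Q(t)/(t-c)$. Each $R_c$ is a monic quadratic, and the Lagrange polynomial of $c$ is $R_c/Q'(c)$. For polynomials $f_1,\ldots,f_m$ with $m\geq3$, define the bracket
  $$
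    [f_1,\ldots,f_m]=\sum_{\pi\in S_m}\ \prod_{j=1}^m\frac{f_j(t_{\pi(j)})}{t_{\pi(j)}-t_{\pi(j+1)}},\qquad \pi(m+1):=\pi(1).
  $$
  This is a rational function of $t_1,\ldots,t_m$, and it is unchanged by cyclic shifts of its entries. For $x\in\{1,2,3\}^n$ with $n\geq 3$, put
  $$
    F(x)=[R_{x_1},\ldots,R_{x_n}],\qquad D(x)=\prod_{j=1}^n\frac{x_j-x_{j+1}}{Q'(x_j)}.
  $$
  The summands of $F(x)$ are tame, so $F(x)$ is a constant by Lemma~\ref{lem:tame}. Write $\mu(x)$ for the value of \eqref{eq:mu} when $A$ is the whole $n$-cycle. Then
  \begin{equation}\label{eq:DF}
    n!\,\mu(x)=D(x)F(x).
  \end{equation}

  \begin{lemma}\label{lem:F}
    For all $n\geq4$ and $x\in\{1,2,3\}^n$,
    $$
      F(x)=\sum_{i=1}^n(x_{i+1}-x_{i-1})\,F(\hat x_i).
    $$
  \end{lemma}
  \begin{proof}
    Since $F(x)$ is a constant, we may fix distinct $t_1,\ldots,t_{n-1}$ and let $t_n\to\infty$. Consider a summand with $\pi(i)=n$, and write $r=t_{\pi(i-1)}$ and $s=t_{\pi(i+1)}$. The factors containing $t_n$ satisfy
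    $$
      \frac{R_{x_i}(t_n)}{(r-t_n)(t_n-s)}\longrightarrow-1.
    $$
    The other factors form a summand of $F(\hat x_i)$, except that $1/(r-s)$ is missing. So the limit is that summand multiplied by
    $$
      s-r=(x_{i+1}-x_{i-1})+(s-x_{i+1})-(r-x_{i-1}).
    $$
    Each summand of $F(\hat x_i)$ arises from exactly one $\pi$ with $\pi(i)=n$.

    Let $H_i$ be the bracket of length $n-1$ obtained from $[R_{x_1},\ldots,R_{x_n}]$ by replacing the two cyclically consecutive entries $R_{x_i},R_{x_{i+1}}$ with the single entry $Q$. We have
    $$
      (s-x_{i+1})R_{x_{i+1}}(s)=Q(s)\qquad\text{and}\qquad(r-x_{i-1})R_{x_{i-1}}(r)=Q(r).
    $$
    Hence the sum of the terms with $\pi(i)=n$ tends to
    $$
      (x_{i+1}-x_{i-1})F(\hat x_i)+H_i-H_{i-1}.
    $$
    When we sum over $i$ around the cycle, the differences $H_i-H_{i-1}$ cancel.
  \end{proof}

  \begin{proof}[Proof of Theorem~\ref{thm:cycle}]
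    For $n=3$, evaluate \eqref{eq:mu} at $(t_1,t_2,t_3)=(1,2,3)$. The summand indexed by $\pi$ is $1$ if $x=(\pi(1),\pi(2),\pi(3))$, and is $0$ otherwise. So $\mu=p_3$.

    Now let $n\geq4$. If $x$ is not cyclically proper then $\mu(x)=0$. If it is, we claim that
    \begin{equation}\label{eq:D}
      (x_{i+1}-x_{i-1})\,D(x)=D(\hat x_i)\qquad\text{for every }i.
    \end{equation}
    When $x_{i-1}=x_{i+1}$, both sides vanish. Otherwise $x_{i-1},x_i,x_{i+1}$ are the three roots of $Q$, and so
    $$
      \frac{(x_{i-1}-x_i)(x_i-x_{i+1})}{Q'(x_i)}=-1.
    $$
    Passing from $D(x)$ to $D(\hat x_i)$ replaces this factor by $x_{i-1}-x_{i+1}$, which proves \eqref{eq:D}. Combining \eqref{eq:DF}, Lemma~\ref{lem:F} and \eqref{eq:D}, we obtain
    $$
      n!\,\mu(x)=\sum_{i=1}^nD(\hat x_i)F(\hat x_i)=(n-1)!\sum_{i=1}^n\mu(\hat x_i).
    $$
    This is \eqref{eq:rec}, so $\mu=p_n$ for all $n$ by induction.

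    By Theorem~\ref{thm:main}(iii), an interval of $m$ vertices in $\Z$ has the same marginal as an arc of $m$ vertices in the $(m+2)$-cycle. By \cite[Theorem~1]{HHL}, the marginal of $p_{m+2}$ on such an arc is the law of $m$ consecutive colors of the Holroyd--Liggett $3$-coloring. This proves the statement for $\Z$.
  \end{proof}

  The argument for cycles used only the definition \eqref{eq:rec}. Together with Theorem~\ref{thm:main}, it is therefore a new proof that $p_n$ is $2$-dependent.

\section{Peaks}\label{sec:peaks}
  \begin{proof}[Proof of Theorem~\ref{thm:peaks}]
    By inclusion--exclusion, a $\{0,1\}$-valued signed process is determined by the weights of the events that it equals $1$ throughout a finite set $I$. For both processes in the theorem, this weight is zero if $I$ contains two adjacent vertices, or a vertex whose list omits $c$. So suppose that $I$ contains neither. Then
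    $$
      W_I(c,\ldots,c;t)=\prod_{v\in I}\Bigl(\ell_{v,c}(t_v)\prod_{u\sim v}\frac{c-t_u}{t_v-t_u}\Bigr).
    $$

    Let $m=|N[I]|$ and $0<\varepsilon<1$. By Theorem~\ref{thm:main}(i), we may evaluate \eqref{eq:mu} at the numbers $c+\varepsilon,\ldots,c+\varepsilon^m$. Thus $\mu_I(c,\ldots,c)$ is the expectation of the displayed product with $t_v=c+\varepsilon^{\pi(v)}$, where $\pi\colon N[I]\to\{1,\ldots,m\}$ is a uniformly random bijection. As $\varepsilon\to0$, we have $\ell_{v,c}(t_v)\to1$ and
    $$
      \frac{c-t_u}{t_v-t_u}=\frac1{1-\varepsilon^{\pi(v)-\pi(u)}}\longrightarrow\ind[\pi(v)>\pi(u)].
    $$
    So $\mu_I(c,\ldots,c)$ is the probability that $\pi(v)>\pi(u)$ for every $v\in I$ and every neighbor $u$ of $v$. The ranks of $(U_v)_{v\in N[I]}$ have the same law as $\pi$, and the theorem follows.
  \end{proof}

\section{Signs}\label{sec:signs}
  Unlike a single color, a pair of colors is sensitive to the numerical values in the lists. We compute the marginal on an edge. Write $e_j$ for the $j$th elementary symmetric polynomial.

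  \begin{lemma}\label{lem:edge}
    Let $uv$ be an edge of the $\Delta$-regular tree, and let all vertices have the same list $L$ of size $\Delta+1$. Fix distinct $a,b\in L$. Let $\zeta=(\zeta_c)_{c\in L\setminus\{a,b\}}$, where $\zeta_c=(c-b)/(c-a)$, and let $\zeta^{-1}$ be the vector of reciprocals. Then
    $$
      \mu_{\{u,v\}}(a,b)=\frac1{\Delta^2}-\frac{(\Delta-1)!^2}{(2\Delta)!}\sum_{j=0}^{\Delta-1}e_j(\zeta)\,e_j(\zeta^{-1}).
    $$
  \end{lemma}
  \begin{proof}
    Let $M_u$ be the set of neighbors of $u$ other than $v$, and define $M_v$ likewise. Change variables by $z=(t-b)/(t-a)$. If $z,z'$ correspond to $t,t'$, then
    $$
      \frac{a-t'}{t-t'}=\frac{z-1}{z-z'},\qquad
      \frac{b-t'}{t-t'}=\frac{1-z}{1-z/z'},\qquad
      \frac{a-b}{t-t'}=\frac{(z-1)(1-z)}{z-z'}.
    $$
    Substituting in \eqref{eq:W}, we find that $W_{\{u,v\}}(a,b;t)$ equals
    \begin{equation}\label{eq:z}
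      \frac{\prod_{c}(1-\zeta_c/z_u)(1-z_v/\zeta_c)}{1-z_v/z_u}\ \prod_{w\in M_u}\frac1{1-z_w/z_u}\ \prod_{w\in M_v}\frac1{1-z_v/z_w}.
    \end{equation}
    The symmetrization of this function is constant. We may therefore compute it as an expectation, in which the $2\Delta$ variables $z_w$ are complex with independent uniform arguments, and their moduli are $2,3,\ldots,2\Delta+1$ in uniformly random order.

    First average over the arguments of $z_w$ for $w\in M_u\cup M_v$. By expanding in geometric series, we see that the last two products in \eqref{eq:z} become the indicator of the event
    $$
      \mathcal E=\bigl\{|z_w|<|z_u|\text{ for all }w\in M_u,\text{ and }|z_w|>|z_v|\text{ for all }w\in M_v\bigr\}.
    $$
    Next average the first factor over the arguments of $z_u$ and $z_v$. If $|z_v|<|z_u|$, the result is $1$. If $|z_v|>|z_u|$, then $1/(1-z_v/z_u)=-\sum_{j\geq1}(z_u/z_v)^j$, and the result is $-\sum_{j\geq1}e_j(\zeta)e_j(\zeta^{-1})$. The lemma follows, since
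    $$
      \P(\mathcal E)=\frac1{\Delta^2}\qquad\text{and}\qquad\P\bigl(\mathcal E,\ |z_u|<|z_v|\bigr)=\frac{(\Delta-1)!^2}{(2\Delta)!}.
    $$
  \end{proof}

  For $\Delta=2$ the lemma gives $\frac14-\frac2{24}=\frac16$, in agreement with Theorem~\ref{thm:cycle}.

  \begin{proof}[Proof of Proposition~\ref{prop:signs}]
    For (i), take $\Delta=3$, and let $\rho$ be the ratio of the two entries of $\zeta$. Lemma~\ref{lem:edge} gives
    $$
      \mu_{\{u,v\}}(a,b)=\frac{16-\rho-\rho^{-1}}{180}.
    $$
    For $L=\{0,1,5,6\}$ and $(a,b)=(0,6)$ we have $\rho=25$, so this is negative.

    For (ii), give each of the ordered lists $(1,2)$, $(2,3)$, $(3,1)$ to three of the leaves, and give the center any list of size $10$. Suppose that some random coloring has the marginals of Theorem~\ref{thm:peaks}. For a leaf $w$, put $\sigma_w=1$ if $w$ takes the first color of its list, and $\sigma_w=-1$ otherwise.

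    Consider two leaves whose lists share a color. The indicators that they take this color agree with probability $\frac23$, since this is the probability that the label of the center is not the median of the three labels involved. So $\E\,\sigma_w\sigma_{w'}=\frac13$ for distinct leaves with the same list. For leaves with different lists, the shared color is first in one list and second in the other, so $\E\,\sigma_w\sigma_{w'}=-\frac13$. There are $18$ ordered pairs of the first kind and $54$ of the second. Therefore
    $$
      \E\Bigl(\sum_w\sigma_w\Bigr)^2=9+\tfrac{18}3-\tfrac{54}3=-3,
    $$
    which is impossible.
  \end{proof}

\section{Open problems}
  \begin{enumerate}
    \item Is there an absolute constant $k$ such that every graph of maximum degree $\Delta$ has an automorphism-invariant $k$-dependent random proper $(\Delta+1)$-coloring? Can one take $k=2$?
    \item Does every $\Delta$-regular graph have a random proper $(\Delta+1)$-coloring in which each color class is distributed as the set of local maxima of i.i.d.\ labels? The obstruction in Proposition~\ref{prop:signs}(ii) relies on unequal lists.
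  \end{enumerate}

\end{document}
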